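\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\lup}{\overline\lambda}
\newcommand{\llo}{\underline\lambda}

\title{Full intermittency for the hyperbolic Anderson model\\ in dimensions $1$ and $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the wave equation $\partial_t^2u=\Delta u+u\dot W$ on $\R^d$, where the Gaussian noise $\dot W$ is white in time. Its second moment is known to grow exponentially. For the heat equation this implies full intermittency, but the argument uses positivity of the solution and does not apply to waves. We prove that for $d=1$ and $d=2$, however weak the noise, the almost sure growth rate of the solution is strictly smaller than half that of its second moment. We also prove that the normalized moment Lyapunov exponents are strictly increasing on $[2,\infty)$. The result covers space-time white noise on the line, Riesz kernels, and all continuous integrable non-negative covariances. For white noise we deduce that a wave packet localizes. The proof combines coarse graining with a change of measure: biased by the squared norm of the solution, the noise looks on large scales as if a Brownian path had been added to it, and this can be detected when $d\le2$.
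\end{abstract}

\section{Model and result}

Let $d\in\{1,2\}$. Let $\dot W$ be a centered Gaussian noise on $(0,\infty)\times\R^d$ with covariance $\delta(t-s)f(x-y)$, where $f$ is a non-negative tempered measure with spectral density $\mu$, so that $f(x)=\int e^{ik\cdot x}\mu(k)\,dk$ as distributions. The \emph{hyperbolic Anderson model} is the It\^o equation
\begin{equation}\label{ham}
\partial_t^2u=\Delta u+u\,\dot W,\qquad u(0,\cdot)=u_0,\quad\partial_tu(0,\cdot)=v_0,
\end{equation}
where $u_0,v_0$ are real constants, not both zero. We assume throughout:
\begin{itemize}
\item[(A)] The even function $\mu\ge0$ is bounded away from $0$ near the origin. Either $\mu\in L^1+L^r$ for some $r\in(1,\infty)$, or $d=1$ and $\mu$ is constant.
\end{itemize}
This includes space-time white noise in $d=1$, the Riesz kernels $f(x)=|x|^{-\alpha}$ with $0<\alpha<d$, and every continuous integrable covariance $f\ge0$ other than $0$. We omit a coupling constant, since (A) is preserved when $\mu$ is multiplied by a positive number.

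Under (A) we have $\int\mu(k)(1+|k|^2)^{-1}dk<\infty$. Hence \eqref{ham} has a unique random field solution \cite{D99}, which is stationary in space and whose moments grow at most exponentially. For $p>0$, the \emph{moment Lyapunov exponents} are
\[
\lup(p)=\limsup_{t\to\infty}\frac1t\log\E|u(t,0)|^p,\qquad
\llo(p)=\liminf_{t\to\infty}\frac1t\log\E|u(t,0)|^p.
\]
By Jensen's inequality, $\lup(p)/p$ is non-decreasing. The solution is called \emph{weakly intermittent} if $\lup(2)>0$, and \emph{fully intermittent} if $\lup(p)/p$ is strictly increasing on $[2,\infty)$. It is the second property that expresses the dominance of rare high peaks, see Carmona and Molchanov \cite{CM94}.

For the parabolic Anderson model, weak intermittency implies full intermittency. The solution is positive with constant mean, so $\lup(1)=0$, and convexity does the rest \cite{CM94}. A solution of \eqref{ham} changes sign, and its mean gives no upper bound on $\E|u|$. Exponential growth of $\E u^2$ is then compatible with a field of oscillating sign whose typical amplitude is $(\E u^2)^{1/2}$.

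The study of intermittency for \eqref{ham} goes back to Dalang and Mueller \cite{DM09} in $d=3$. For white noise in $d=1$, weak intermittency was proved by Conus, Joseph, Khoshnevisan and Shiu \cite{CJKS13}, and the second moment was computed by Chen and Dalang \cite{CD15}. Second moment exponents for other noises were obtained by Balan and Song \cite{BS19}. Superlinear lower bounds for large $p$, as in \cite{DM09,CGS24}, show that $\lup(p)/p$ increases strictly from some point on. They do not decide whether this starts at $p=2$, or whether the second moment describes the typical solution. To our knowledge both questions have remained open, even for white noise on the line. We answer them for $d\le2$.

\begin{theorem}[Full intermittency]\label{T:main}
Let $d\in\{1,2\}$ and assume {\rm(A)}. Then $\lambda:=\lup(2)=\llo(2)>0$, and
\begin{equation}\label{gap}
\frac{\lup(p)}p<\frac\lambda2\qquad\text{for all }0<p<2.
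\end{equation}
Both $\lup(p)/p$ and $\llo(p)/p$ are strictly increasing on $[2,\infty)$. Moreover, there is $\delta>0$ such that almost surely
\begin{equation}\label{as}
\limsup_{t\to\infty}\frac1t\log\|u(t,\cdot)\|_{L^2([-t,t]^d)}\le\frac\lambda2-\delta.
\end{equation}
\end{theorem}

\noindent\textbf{Remark.} Take $a\in(\lup(1),\lambda/2)$. The event $\{|u(t,x)|>e^{at}\}$ has exponentially small probability, yet it carries all but an exponentially small fraction of $\E u(t,x)^2$.

\medskip
We will deduce Theorem \ref{T:main} from a statement about localized initial data. Let $\cH=L^2(\R^d)\times H^{-1}(\R^d)$, with norm $\|\cdot\|$. Write $U_t\psi=(u(t),\partial_tu(t))$ for the solution with initial condition $\psi\in\cH$.

\begin{theorem}[Quenched vs annealed growth of a wave packet]\label{T:packet}
Under the same assumptions, $e^{-\lambda t}\E\|U_t\psi\|^2$ has a finite positive limit for every $\psi\ne0$. On the other hand, there exist $\delta,C>0$ such that for every $\psi$ supported in a unit cube,
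\begin{equation}\label{first}
\E\Big[\sup_{n\le t\le n+1}\|U_t\psi\|\Big]\le Ce^{(\lambda/2-\delta)n}\|\psi\|\qquad\text{for all }n\ge0.
\end{equation}
\end{theorem}

The gap has a pathwise consequence. Fix a smooth $\chi\ge0$, supported in $(-1,1)^d$, with $\sum_{z\in\Z^d}\chi(\cdot-z)=1$.

\begin{theorem}[Localization]\label{T:loc}
Let $d=1$ and let $\mu$ be constant. There is $c>0$ such that for every real, compactly supported $\psi\ne0$, almost surely
\[
\liminf_{t\to\infty}\frac1t\int_0^t\sup_{z\in\Z}\frac{\|\chi(\cdot-z)U_s\psi\|^2}{\|U_s\psi\|^2}\,ds\ge c.
\]
\end{theorem}

\noindent\textbf{Remark.} We make no claim about $d\ge3$, or about strict monotonicity within $(0,2)$, and the proof gives no explicit value of $\delta$. The dimension $d=2$ is marginal for our argument, as it is for directed polymers.

\medskip
Theorem \ref{T:packet} is an analogue of very strong disorder for directed polymers, proved by Comets and Vargas \cite{CV06} for $d=1$ and by Lacoin \cite{L10} for $d=2$. We use the scheme of \cite{L10} and of Giacomin, Lacoin and Toninelli \cite{GLT10}: a fractional moment, coarse graining, and a statistic of the noise which is linear for $d=1$ and quadratic in the marginal case. A related finite volume estimate for planar polymers is due to Berger, Caravenna and Turchi \cite{BCT25}. In these works the size-biased noise is described exactly, by planting a path. That description is not available for the square of a signed field. We show that it becomes valid in the diffusive scaling limit. For this we apply Nagaev's spectral method \cite{N57} to the evolution of second moments, in the spirit of Kang and Schenker \cite{KS09}. The passage to Theorem \ref{T:loc} adapts the martingale argument of \cite{CH02,CSY03}.

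\medskip
\noindent\textbf{Outline.} Section \ref{S:rep} states two lemmas on second moments. Section \ref{S:cg} reduces Theorems \ref{T:main} and \ref{T:packet} to a one-block estimate, Proposition \ref{P:block}. The test on the noise is constructed in Section \ref{S:test}, and Proposition \ref{P:block} is proved in Section \ref{S:block}. The two lemmas are proved in Section \ref{S:diff} and Appendix \ref{S:ren}, and Theorem \ref{T:loc} in Appendix \ref{S:loc}.

\medskip
\noindent\textbf{Notation.} Constants $c,C$ depend only on $\mu$ and $\chi$ and may change from line to line. The Fourier transform is unitary, and $\omega(k)=(1+|k|^2)^{-1}$. For $T\ge1$ and $F:\R^d\to\mathbb C$ we put
\[
F_T(x)=F(x/\sqrt T),\qquad D_T=[-\sqrt T,\sqrt T]^d,\qquad\chi_{T,z}(x)=\chi(x/\sqrt T-z).
\]

\section{Representation of second moments}\label{S:rep}

We take $\cH$ complex, with $\|(u,v)\|^2=\int(|\hat u|^2+\omega|\hat v|^2)\,dk$. Functions act on both components by multiplication, and
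\begin{equation}\label{mult}
\|F\psi\|\le C(\|F\|_\infty+\|\nabla F\|_\infty)\|\psi\|.
\end{equation}
Let $G_t(k)=\sin(t|k|)/|k|$. The free wave group $S_t$ is the Fourier multiplier with matrix
\[
\hat S_t(k)=\begin{pmatrix}\cos(t|k|)&G_t(k)\\-|k|^2G_t(k)&\cos(t|k|)\end{pmatrix},
\]
and $\|S_t\|\le C(1+|t|)$. With $J(u,v)=(0,u)$, the equation reads
\begin{equation}\label{mild}
U_t\psi=S_t\psi+\int_0^tS_{t-s}J\big(U_s\psi\;W(ds)\big).
\end{equation}
The squared Hilbert--Schmidt norm of the noise coefficient at $(u,v)$ is $\int|\hat u|^2(\mu*\omega)\,dk$, and $\mu*\omega$ is bounded by (A). Standard theory \cite{DZ14} therefore gives a unique solution. It is linear in $\psi$, has the Markov property, and satisfies
\begin{equation}\label{doob}
\E\sup_{s\le t}\|U_s\psi\|^2\le C(t)\|\psi\|^2.
\end{equation}
For bounded, compactly supported data it agrees with the random field solution \cite{DQ11}. Picard iteration shows that supports spread at speed at most $1$.

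We let the evolution act on bounded sesquilinear forms $B$ on $\cH$, taken antilinear in the first argument. For a bounded real function $a$, define
\begin{align*}
\cT_tB(\psi,\psi')&=\E B(U_t\psi,U_t\psi'),&
\cN B(\psi,\psi')&=\int B(Je^{iq\cdot x}\psi,Je^{iq\cdot x}\psi')\,\mu(q)\,dq,\\
\cS_tB(\psi,\psi')&=B(S_t\psi,S_t\psi'),&
\cV_aB(\psi,\psi')&=B(Ja\psi,\psi')+B(\psi,Ja\psi').
\end{align*}
These are bounded operators, and $\|\cV_a\|\le2\|a\|_\infty$. If $I$ denotes the inner product, then $\|\cT_t\|=\|\cT_tI\|$ by the Cauchy--Schwarz inequality. Iterating the It\^o isometry in \eqref{mild} gives
\begin{equation}\label{dyson}
\cT_t=\sum_{n\ge0}\int_{0<t_1<\dots<t_n<t}\cS_{t_1}\cN\cS_{t_2-t_1}\cdots\cN\cS_{t-t_n}\,dt_1\cdots dt_n.
\end{equation}
Integrals of forms are understood after evaluation at $(\psi,\psi')$.

Let $\cB$ be the Banach space of bounded forms $B(\psi,\psi')=\int\hat\psi(k)^*B(k)\hat\psi'(k)\,dk$ with a continuous $2\times2$ symbol $B(k)$. Note that $|B_{22}|\le\omega\|B\|$. For $w\in C_b(\R^d)$, let $\iota w\in\cB$ have symbol $\mathrm{diag}(w,0)$. Then
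\begin{equation}\label{Nsym}
\cN B=\iota(\mu*B_{22})\qquad\text{for }B\in\cB,
\end{equation}
so $\cT_t$ preserves $\cB$.

\begin{lemma}[Spectral gap]\label{L:gap}
There exist $\lambda>0$, a bounded, uniformly continuous $w>0$, and a bounded linear functional $\ell$ on $\cB$ such that, with $Q=\int_0^\infty e^{-\lambda s}\cS_s\iota w\,ds$,
\[
\|e^{-\lambda t}\cT_tB-\ell(B)Q\|\le Ce^{-ct}\|B\|\qquad\text{for all }B\in\cB,\ t\ge0.
\]
The numbers $\ell(I)$, $\ell(\iota1)$ and $\ell(\cV_1Q)$ are strictly positive.
\end{lemma}

From now on $\lambda$ is this number; we identify it with $\lup(2)$ in Section \ref{S:cg}. The matrix $Q(k)$ is positive definite for every $k$, because the first component of $\hat S_s(k)y$ vanishes for all $s$ only if $y=0$. The lemma also gives
\begin{equation}\label{Tnorm}
\|\cT_t\|\le Ce^{\lambda t}\quad\text{on the space of all bounded forms.}
\end{equation}

Let $\cW$ be the algebra of functions $F(x)=\int e^{iq\cdot x}m(dq)$, where $m$ is a complex measure with finite absolute moments of all orders. It contains the constants and $C_c^\infty$. Suppressing $T$, we write
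\[
B[F](\psi,\psi')=B(\psi,F_T\psi').
\]

\begin{lemma}[Diffusive spreading]\label{L:diff}
\begin{itemize}
\item[\rm(i)] For all large $T$, all $z\in\Z^d$ and all $\psi$ supported in $D_T$,
\[
\E\|\chi_{T,z}U_T\psi\|^2\le Ce^{\lambda T-2|z|}\|\psi\|^2.
\]
\item[\rm(ii)] There is a centered, possibly degenerate, Brownian motion $X$ on $\R^d$, with semigroup $P_s$, such that for $s>0$, $B\in\cB$ and $F\in\cW$,
\[
\big\|e^{-\lambda sT}\cT_{sT}(B[F])-\ell(B)\,Q[P_sF]\big\|\to0\qquad\text{as }T\to\infty.
\]
\item[\rm(iii)] For real $F\in\cW$, the form $Q(F_T\psi,\psi')-Q(\psi,F_T\psi')$ tends to $0$ in norm.
\end{itemize}
\end{lemma}

\section{Fractional moments and coarse graining}\label{S:cg}

The squared norm $\|U_T\psi\|^2$ plays the role of a partition function. We estimate its moment of order $1/2$, for which the triangle inequality is available.

\begin{prop}\label{P:block}
As $T\to\infty$,
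\[
\eta_T:=\sup\big\{e^{-\lambda T/2}\,\E\|U_T\psi\|:\ \|\psi\|\le1,\ \operatorname{supp}\psi\subset D_T\big\}\longrightarrow0.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{T:packet}]
By Lemma \ref{L:gap}, $e^{-\lambda t}\E\|U_t\psi\|^2\to\ell(I)Q(\psi,\psi)>0$.

Let $\psi$ be supported in $D_T$. By \eqref{mult} and Lemma \ref{L:diff}(i),
\[
\sum_{z\in\Z^d}\E\|\chi_{T,z}U_T\psi\|\le Ce^{\lambda T/2}\|\psi\|\sum_{z\in\Z^d}\min(\eta_T,e^{-|z|}).
\]
By Proposition \ref{P:block} and dominated convergence, we can fix $T$ so that the right-hand side is at most $\frac12e^{\lambda T/2}\|\psi\|$. By translation invariance, the same bound holds for data supported in any of the cubes $D_T+\sqrt Tz$.

Define $\psi_{z_1,\dots,z_n}$ recursively, starting from $\psi$: evolve $\psi_{z_1,\dots,z_{n-1}}$ from time $(n-1)T$ to time $nT$, and multiply by $\chi_{T,z_n}$. The result is supported in $D_T+\sqrt Tz_n$ and is independent of the noise after time $nT$. By linearity $U_{nT}\psi=\sum\psi_{z_1,\dots,z_n}$, and only finitely many terms are non-zero. Conditioning successively gives
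\[
\E\|U_{nT}\psi\|\le\sum_{z_1,\dots,z_n}\E\|\psi_{z_1,\dots,z_n}\|\le2^{-n}e^{\lambda nT/2}\|\psi\|.
\]
The Markov property and \eqref{doob} now yield \eqref{first} with $\delta=(\log2)/T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $y=(u_0,v_0)$, and let $u^{(n)}$ be the solution with initial condition $\psi^{(n)}=y\,1_{[-n,n]^d}$. At time $t<n$ it equals $u$ on $[-n+t,n-t]^d$ and vanishes outside $[-n-t,n+t]^d$. Its second moment is bounded uniformly in $n$ and $x$. Hence
\[
\E u(t,0)^2=\lim_{n\to\infty}(2n)^{-d}\,(\cT_t\iota1)(\psi^{(n)},\psi^{(n)})=y^*(\cT_t\iota1)(0)\,y,
\]
where the last step is Fej\'er's theorem for the bounded continuous symbol of $\cT_t\iota1$. By Lemma \ref{L:gap},
\[
e^{-\lambda t}\E u(t,0)^2\to\ell(\iota1)\,y^*Q(0)y>0.
\]
Thus $\lup(2)=\llo(2)=\lambda$.

For $t\in[n,n+1]$ we have $u=u^{(2n+2)}$ on $[-t,t]^d$. Splitting $\psi^{(2n+2)}$ into unit cubes and applying \eqref{first}, we get
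\[
\E\sup_{n\le t\le n+1}\|u(t,\cdot)\|_{L^2([-t,t]^d)}\le C|y|(n+1)^de^{(\lambda/2-\delta)n}.
\]
The Borel--Cantelli lemma gives \eqref{as}, and spatial stationarity gives $\lup(1)\le\lambda/2-\delta$. Then \eqref{gap} follows from Jensen's inequality for $p\le1$, and from the convexity of $\lup$ for $1<p<2$.

Finally let $2\le p<q$, and write $p=\theta+(1-\theta)q$ with $\theta\in(0,1)$. Let $\lambda^*$ be either $\lup$ or $\llo$. H\"older's inequality gives $\lambda^*(p)\le\theta\lup(1)+(1-\theta)\lambda^*(q)$. Since $\lup(1)<\lambda/2\le\lambda^*(p)/p$,
\[
(1-\theta)\lambda^*(q)>(p-\theta)\frac{\lambda^*(p)}p=(1-\theta)\,q\,\frac{\lambda^*(p)}p.\qedhere
\]
\end{proof}

\section{A test for a planted Brownian path}\label{S:test}

Call $h:[0,1]\times\R^d\to\R$ \emph{simple} if it is a finite sum of terms $1_K(t)F(x)$, with $K$ an interval and $F\in C_c^\infty$. Let $\xi$ be a space-time white noise, and let $X$ be the Brownian motion of Lemma \ref{L:diff}, independent of $\xi$ and started from $x$ under $\P_x$. Put $\sigma=0$ if $d=1$ and $\sigma=1$ if $d=2$.

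\begin{lemma}\label{L:test}
For all $b,\eps>0$ there exist a vector $\mathbf h=(h_1,\dots,h_m)$ of simple functions and a closed set $A\subset\R^m$, which contains a neighbourhood of $0$, such that
\[
\P\big(\sigma\xi(\mathbf h)\notin A\big)\le\eps,\qquad
\sup_{x\in[-1,1]^d}\P_x\Big(\sigma\xi(\mathbf h)+b\int_0^1\mathbf h(s,X_s)\,ds\in A\Big)\le\eps.
\]
\end{lemma}

\begin{proof}
Choose an integer $M\ge3$ with $\P_0(\sup_{s\le1}|X_s|_\infty>M-2)\le\eps/4$. For $d=1$, take a single function equal to $1$ on $[0,1]\times[-M,M]$, and $A=(-\infty,b/2]$.

Let $d=2$ and let $n$ be large. For $1\le j\le n$, $0\le i<4^j$ and $z\in\Z^2$ with $|z|_\infty\le2^jM$, set
\[
K_{ji}=[i4^{-j},(i+1)4^{-j}),\qquad h_{jiz}(t,x)=4^j\,1_{K_{ji}}(t)\,\chi(2^jx-z).
\]
Each of these functions has $L^2$ norm $\|\chi\|_2$. Our statistic is
\[
H(y)=\sum_{j,i,z}4^{-j}\big(y_{jiz}^2-\|\chi\|_2^2\big).
\]
If $j\le j'$, then $0\le\langle h_{jiz},h_{j'i'z'}\rangle\le4^{j-j'}$, since $\chi\le1$ and $\int\chi=1$. There are at most $CM^216^{j'}$ functions at level $j'$, and each overlaps at most $C$ functions at level $j$. So the centered variable $H(\xi(\mathbf h))$ satisfies
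\begin{equation}\label{varH}
\operatorname{Var}H(\xi(\mathbf h))=2\sum4^{-j-j'}\langle h_{jiz},h_{j'i'z'}\rangle^2\le CM^2\sum_{j\le j'\le n}4^{j-j'}\le CM^2n.
\end{equation}

Let $a=b\int_0^1\mathbf h(s,X_s)\,ds$. Then $a_{jiz}\ge0$ and $\sum_za_{jiz}\le b$, with equality if $X$ stays in $[-M+1,M-1]^2$. We have
\begin{equation}\label{Hsplit}
H(\xi(\mathbf h)+a)=H(\xi(\mathbf h))+2\xi\Big(\sum4^{-j}a_{jiz}h_{jiz}\Big)+\sum4^{-j}a_{jiz}^2.
\end{equation}
Given $X$, the middle term is centered, with standard deviation at most
\[
C\sum_j4^{-j}\Big(\sum_{i,z}a_{jiz}^2\Big)^{1/2}\le Cb\sum_j2^{-j}\le Cb.
\]

To bound the last term from below, call $K_{ji}$ \emph{good} if, during $K_{ji}$, the path stays within sup-distance $M2^{-j}$ of its position at the left endpoint. By scaling, each interval is bad with probability at most $\eps/4$. By Markov's inequality, with probability at least $1-3\eps/4$ the path stays in $[-M+1,M-1]^2$ and the good intervals, summed over all levels, have total length at least $n/2$. For a good interval, at most $(2M+3)^2$ of the numbers $a_{jiz}$ are non-zero. On this event the Cauchy--Schwarz inequality gives
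\[
\sum4^{-j}a_{jiz}^2\ge\gamma n,\qquad\text{where }\gamma=\frac{b^2}{2(2M+3)^2}.
\]
Take $A=\{H\le\gamma n/2\}$. By \eqref{varH}, \eqref{Hsplit} and Chebyshev's inequality, the two probabilities in the lemma are $O(1/n)$ and at most $3\eps/4+O(1/n)$, uniformly in $x$.
\end{proof}

\section{Proof of Proposition \ref{P:block}}\label{S:block}

Since $\mu$ is bounded below near $0$, there is a real even Schwartz function $\varrho$ with $\int\varrho>0$ and $|\hat\varrho|^2\le\mu$. We may therefore realize the noise as
\[
\dot W=\varrho*\xi+\dot W',
\]
where $\xi$ is a space-time white noise, the convolution is in space, and $\dot W'$ is an independent Gaussian noise, white in time. Set
\[
b=\ell(\cV_1Q)\int\varrho>0.
\]

Take any sequence $T\to\infty$ and any $\psi_T$ supported in $D_T$ with $\|\psi_T\|\le1$. It suffices to find a subsequence along which $e^{-\lambda T/2}\E\|U_T\psi_T\|\to0$. Define the size-biased measures
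\[
d\widetilde\P_T=e^{-\lambda T}\|U_T\psi_T\|^2\,d\P.
\]
Their total masses are bounded, by \eqref{Tnorm}.

We first identify the starting point of the planted path. By \eqref{mult},
\[
|Q[F](\psi_T,\psi_T)|\le C\big(\|F\|_\infty+T^{-1/2}\|\nabla F\|_\infty\big),
\]
and the left-hand side is $0$ if $F$ vanishes near $[-1,1]^d$. After passing to a subsequence, there is thus a measure $\nu$ on $[-1,1]^d$, of total variation at most $C$, with
\begin{equation}\label{nu}
Q[F](\psi_T,\psi_T)\to\int F\,d\nu\qquad\text{for all }F\in\cW.
\end{equation}
For real $F$, Lemma \ref{L:diff}(iii) gives $\int F^2d\nu=\lim Q(F_T\psi_T,F_T\psi_T)\ge0$. So $\nu$ is non-negative.

For simple $h$, let $h^T(t,x)=T^{-1}h(t/T,x/\sqrt T)$. Then
\begin{equation}\label{scal}
\|h^T\|_2^2=T^{d/2-1}\|h\|_2^2\to\sigma^2\|h\|_2^2.
\end{equation}
This is the step that requires $d\le2$.

\begin{lemma}[Scaling limit of the size-biased noise]\label{L:limit}
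For every simple $h$, along the chosen subsequence,
\[
\int e^{\xi(h^T)}\,d\widetilde\P_T\to\ell(I)\int\E_x\Big[\exp\Big(\sigma\xi(h)+b\int_0^1h(s,X_s)\,ds\Big)\Big]\nu(dx).
\]
\end{lemma}

\begin{proof}
Tilting $\P$ by $\exp(\xi(h^T)-\frac12\|h^T\|_2^2)$ shifts $\dot W$ by $a(t)=\varrho*h^T(t,\cdot)$. Under the tilted law, $u$ solves the equation with an added potential term $au$. Its second moments are given by \eqref{dyson}, with the free evolution replaced by that of the deterministic wave equation with potential $a$. Expanding the latter in powers of $a$ and resumming the factors $\cN$, we obtain
\begin{equation}\label{series}
e^{-\frac12\|h^T\|_2^2}\int e^{\xi(h^T)}d\widetilde\P_T=\sum_{n\ge0}\int_{0<s_1<\dots<s_n<1}B^T_{s_1,\dots,s_n}(\psi_T,\psi_T)\,ds_1\cdots ds_n,
\end{equation}
where
\[
B^T_{s_1,\dots,s_n}=e^{-\lambda T}\,\cT_{s_1T}\,\cV_{Ta(s_1T)}\,\cT_{(s_2-s_1)T}\cdots\cV_{Ta(s_nT)}\,\cT_{(1-s_n)T}\,I.
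\]
By \eqref{Tnorm}, $\|B^T_{s_1,\dots,s_n}\|\le C^{n+1}\|h\|_\infty^n$. We may therefore take the limit in \eqref{series} for fixed $n$ and $s_1<\dots<s_n$.

Write $h_s=h(s,\cdot)$. The difference $Ta(sT)-(\int\varrho)(h_s)_T$ tends to $0$ uniformly. Since $J$ commutes with multiplication, Lemma \ref{L:diff}(iii) gives, for $F\in\cW$,
\[
\cV_{Ta(sT)}(Q[F])=\Big(\int\varrho\Big)(\cV_1Q)[h_sF]+o(1)
\]
in norm. As $\cV_1Q\in\cB$, Lemma \ref{L:diff}(ii) and \eqref{Tnorm} then give, for $\tau>0$,
\[
e^{-\lambda\tau T}\,\cT_{\tau T}\,\cV_{Ta(sT)}(Q[F])=b\,Q[P_\tau(h_sF)]+o(1).
\]
We start from $e^{-\lambda(1-s_n)T}\cT_{(1-s_n)T}I=\ell(I)Q+o(1)$ and apply this relation $n$ times. The result is
\[
B^T_{s_1,\dots,s_n}=\ell(I)\,b^n\,Q[F]+o(1),\qquad\text{where }F(x)=\E_x\prod_{i=1}^nh(s_i,X_{s_i}).
\]
Now use \eqref{nu}, sum the exponential series, and use \eqref{scal}.
\end{proof}

Fix $\eps>0$, and take $\mathbf h$ and $A$ from Lemma \ref{L:test}. Let $E_T=\{\xi(\mathbf h^T)\in A\}$. Under $\P$, the vector $\xi(\mathbf h^T)$ has the law of $\xi(\mathbf h)$ if $d=2$, and tends to $0$ in probability if $d=1$. Hence $\limsup\P(E_T^c)\le\eps$.

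Under $\widetilde\P_T$, the Laplace transform of $\xi(\mathbf h^T)$ converges everywhere on $\R^m$, by Lemma \ref{L:limit}. So its distribution converges weakly, as a finite measure, to
\[
\ell(I)\int\P_x\Big(\sigma\xi(\mathbf h)+b\int_0^1\mathbf h(s,X_s)\,ds\in\cdot\Big)\,\nu(dx).
\]
Since $A$ is closed, $\limsup\widetilde\P_T(E_T)\le C\eps$. Applying the Cauchy--Schwarz inequality on $E_T$ and on its complement,
\[
e^{-\lambda T/2}\,\E\|U_T\psi_T\|\le\widetilde\P_T(E_T)^{1/2}+\big(\P(E_T^c)\,\widetilde\P_T(E_T^c)\big)^{1/2}.
\]
The upper limit of the right-hand side is at most $C\sqrt\eps$, and $\eps$ was arbitrary.\qed

\section{Proof of Lemma \ref{L:diff}}\label{S:diff}

For $\zeta\in\mathbb C^d$ with $|\zeta|\le1$, let $e_\zeta(x)=e^{\zeta\cdot x}$. The entries of $\hat S_t$ are entire functions of $k\cdot k$. Let $S_t^\zeta$ be the multiplier with matrix $\hat S_t(k-i\zeta)$. A square root $\rho$ of $(k-i\zeta)\cdot(k-i\zeta)$ has bounded imaginary part, and $1+|\rho|$ is comparable to $1+|k|$. Hence $S_t^\zeta$ is bounded on $\cH$, uniformly in $\zeta$ and locally uniformly in $t$. By Cauchy's estimates it is analytic in $\zeta$ in operator norm.

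Let $U_t^\zeta$ solve \eqref{mild} with $S^\zeta$ in place of $S$. By uniqueness,
\begin{equation}\label{conj}
U_t(e_\zeta\psi)=e_\zeta U_t^\zeta\psi
\end{equation}
for compactly supported $\psi$, and for all $\psi$ when $\zeta$ is purely imaginary. Define
\[
\cT_t^{\zeta,\zeta'}B(\psi,\psi')=\E B(U_t^\zeta\psi,U_t^{\zeta'}\psi').
\]
The expansion \eqref{dyson} holds for this semigroup, with the same $\cN$. It shows that $\cT_t^{\zeta,\zeta'}$ preserves $\cB$ and is analytic in $(\bar\zeta,\zeta')$, uniformly for $t\le1$.

By Lemma \ref{L:gap}, $e^\lambda$ is a simple eigenvalue of $\cT_1$ on $\cB$, and the rest of the spectrum lies in a smaller disc. Analytic perturbation theory \cite{K95} gives, for small $(\zeta,\zeta')$, a simple dominant eigenvalue $e^{\Lambda(\zeta,\zeta')}$ with $\Lambda(0,0)=\lambda$. It also gives
\begin{equation}\label{nagaev}
\big\|e^{-t\Lambda(\zeta,\zeta')}\cT_t^{\zeta,\zeta'}B-\ell(B)Q\big\|\le C\big(|\zeta|+|\zeta'|+e^{-ct}\big)\|B\|\qquad(B\in\cB,\ t\ge0).
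\end{equation}
The reflection $x\mapsto-x$ preserves the law of the noise, so $\Lambda(-\zeta,-\zeta')=\Lambda(\zeta,\zeta')$. In particular,
\begin{equation}\label{quad}
\Lambda(\zeta,\zeta')=\lambda+O(|\zeta|^2+|\zeta'|^2).
\end{equation}

\medskip
\noindent\emph{Proof of {\rm(i)}.} For $z=0$, use \eqref{Tnorm}. Otherwise take $\zeta=\zeta'=-z/(|z|\sqrt T)$. By \eqref{nagaev} and \eqref{quad}, $\E\|U_T^\zeta\psi'\|^2\le Ce^{\lambda T}\|\psi'\|^2$ for every $\psi'$. By \eqref{conj},
\[
\chi_{T,z}U_T\psi=(\chi_{T,z}e_\zeta)\,U_T^\zeta(e_{-\zeta}\psi).
\]
By \eqref{mult}, multiplication by $\chi_{T,z}e_\zeta$ has norm at most $Ce^{-|z|}$. Inserting a cutoff equal to $1$ near $D_T$ shows that $\|e_{-\zeta}\psi\|\le C\|\psi\|$. This proves (i).

\medskip
\noindent\emph{Proof of {\rm(ii)}.} Write $\Lambda(0,\zeta)=\lambda+\frac12\zeta\cdot\Sigma\zeta+O(|\zeta|^3)$ with $\Sigma$ symmetric. For real $\zeta$, the operator $\cT_1^{0,\zeta}$ commutes with the conjugation taking $B$ to $\overline{B(\bar\psi,\bar\psi')}$. Its dominant eigenvalue is therefore real, and so is $\Sigma$. For real $q$, \eqref{conj} and \eqref{Tnorm} give $\|\cT_t^{0,iq}\|\le Ce^{\lambda t}$. Hence $\operatorname{Re}\Lambda(0,iq)\le\lambda$, and $\Sigma$ is positive semidefinite. Let $X$ be Brownian motion with covariance $\Sigma$.

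For $F=e_{iq}$, the identity \eqref{conj} gives
\[
\cT_{sT}(B[F])=\big(\cT_{sT}^{0,-iq/\sqrt T}B\big)[F].
\]
By \eqref{nagaev},
\[
e^{-\lambda sT}\cT_{sT}^{0,-iq/\sqrt T}B\to e^{-sq\cdot\Sigma q/2}\,\ell(B)Q,
\]
which is (ii) for this $F$. By \eqref{mult} and \eqref{Tnorm}, the error is at most $C(1+|q|)\|B\|$ for all $T$ and $q$. Dominated convergence extends the claim to $F\in\cW$.

\medskip
\noindent\emph{Proof of {\rm(iii)}.} For real $\theta$ with $|\theta|\le1$,
\[
Q(e_{i\theta}\psi,e_{i\theta}\psi')=\int_0^\infty e^{-\lambda s}\,\big(\iota w(\cdot+\theta)\big)(S_s^{i\theta}\psi,S_s^{i\theta}\psi')\,ds.
\]
This form tends to $Q$ in norm as $\theta\to0$. Indeed, $w$ is uniformly continuous, $S_s^{i\theta}\to S_s$ in norm, and $\|S_s^{i\theta}\|\le C(1+s)$. Taking $\theta=q/\sqrt T$, we see that $Q(F_T\psi,\psi')-Q(\psi,\bar F_T\psi')\to0$ in norm for $F=e_{iq}$. Dominated convergence again completes the proof.\qed

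\appendix

\section{A renewal estimate: proof of Lemma \ref{L:gap}}\label{S:ren}

Fix $B\in\cB$, and put $g_t=\mu*(\cT_tB)_{22}$ and $g_t^0=\mu*(\cS_tB)_{22}$. By \eqref{dyson} and \eqref{Nsym},
\begin{equation}\label{ren}
\cT_tB=\cS_tB+\int_0^t\cS_s\,\iota g_{t-s}\,ds,\qquad g_t=g_t^0+\int_0^tL_sg_{t-s}\,ds,
\end{equation}
where $L_s\phi=\mu*(G_s^2\phi)$ acts on $C_b(\R^d)$. We have $\|g_t^0\|_\infty\le C(1+t)^2\|B\|$ and $\|L_t\|\le C(1+t)^2$.

By (A), the map $k\mapsto\mu(k-\cdot)\,\omega$ is continuous into $L^1$, and it is either constant or tends to $0$ at infinity. Its range is thus relatively compact in $L^1$. It follows that $L_t$ is compact and norm continuous in $t$. For $\operatorname{Re}z>0$, its Laplace transform is the compact operator
\[
L(z)\phi=\mu*(r_z\phi),\qquad r_z(k)=\int_0^\infty e^{-zt}G_t(k)^2\,dt=\frac2{z(z^2+4|k|^2)}.
\]

\medskip
\noindent\emph{The leading eigenfunction.} For real $z>0$, the operator $L(z)$ preserves positivity. Its spectral radius is continuous in $z$ by compactness, and tends to $0$ as $z\to\infty$. Let $\phi\ge0$ be a bump function with sufficiently small support around $0$. By (A), $L(z)\phi\ge c(\int r_z\phi)\phi$, so the spectral radius tends to $\infty$ as $z\downarrow0$. Choose $\lambda>0$ where it equals $1$. The Krein--Rutman theorem gives a non-zero $w\ge0$ with
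\[
w=\mu*(r_\lambda w).
\]
Since $\mu$ is bounded below near $0$, the set where a non-negative solution of this equation is positive contains a ball of fixed radius around each of its points. So every such non-zero solution is positive everywhere. The function $w$ is continuous and has a limit at infinity, hence is uniformly continuous.

We also have $r_\lambda w\in L^1$. This is clear for $d=1$. For $d=2$, we have $r_\lambda\in L^s$ for all $s>1$. Young's inequality then gives $w\in L^{s'}$ for some finite $s'$, and H\"older's inequality applies. So $\pi(\phi)=\int r_\lambda w\,\phi$ is a bounded functional, and since $\mu$ is even,
\begin{equation}\label{dual}
\pi(\mu*\phi)=\int w\,\phi\qquad\text{whenever }|\phi|\le C\omega.
\end{equation}
In particular $\pi\circ L(\lambda)=\pi$.

\medskip
\noindent\emph{Poles.} Suppose that $L(z)\phi=\phi\ne0$ and $\operatorname{Re}z\ge\lambda$. Then $|\phi|\le\mu*|r_z\phi|$, and \eqref{dual} gives
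\[
\int r_\lambda w|\phi|\le\int|r_z|\,w|\phi|.
\]
If $z\ne\lambda$, then $|r_z|<r_\lambda$ everywhere, a contradiction. If $z=\lambda$, equality forces $L(\lambda)|\phi|=|\phi|$, so $\phi$ has no zero. Applying this to $\phi-\phi(0)w/w(0)$ shows that $\phi$ is a multiple of $w$. Moreover,
\[
\kappa:=-\pi(L'(\lambda)w)=-\int w^2\,\partial_zr_z\big|_{z=\lambda}>0.
\]
By the analytic Fredholm theorem, $(1-L(z))^{-1}$ is meromorphic in $\operatorname{Re}z>0$. We have shown that its only pole in $\operatorname{Re}z\ge\lambda$ is a simple one at $\lambda$, with residue $\kappa^{-1}w\,\pi(\cdot)$.

\medskip
\noindent\emph{Inversion.} For $\operatorname{Re}z$ in a compact subset of $(0,\infty)$,
\[
|r_z(k)|\le\frac C{|z|\,(|z|+|k|)\,\big(1+\big||\operatorname{Im}z|-2|k|\big|\big)}.
\]
Hence $\|r_z\|_{L^s}=O(|z|^{-2}\log|z|)$ for $d=1$ and $1\le s\le\infty$, while $\|r_z\|_{L^s}=O(|z|^{-2+1/s})$ for $d=2$ and $1<s\le\infty$. By (A) and H\"older's inequality, $\|L(z)\|=O(|z|^{-1-c})$ in such strips.

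The resolvent kernel $R=\sum_{n\ge1}L^{*n}$ has Laplace transform $(1-L(z))^{-1}-1$, which is therefore integrable on vertical lines avoiding the poles. Moving the inversion contour slightly to the left of $\lambda$ gives
\[
R_t=e^{\lambda t}\kappa^{-1}w\,\pi(\cdot)+O(e^{(\lambda-c)t}),
\]
where we may take $c<\lambda$. Since $g=g^0+R*g^0$, we get
\[
g_t=e^{\lambda t}\ell(B)w+O(e^{(\lambda-c)t}\|B\|),
\]
where by \eqref{dual}
\begin{equation}\label{ell}
\ell(B)=\frac1\kappa\int_0^\infty e^{-\lambda t}\int w(k)\,(\cS_tB)_{22}(k)\,dk\,dt.
\end{equation}
Substituting into the first identity of \eqref{ren} proves the convergence claimed in the lemma.

\medskip
\noindent\emph{Positivity.} Formula \eqref{ell} shows that $\ell(I)\ge\ell(\iota1)>0$. A direct computation gives
\[
(\cS_t\cV_1\cS_s\iota w)_{22}=2w\,G_tG_sG_{t+s}.
\]
By Duhamel's formula, $\int_0^\tau G_tG_{\tau-t}\,dt=-\partial G_\tau/\partial|k|^2$. Therefore
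\[
\ell(\cV_1Q)=-\frac1\kappa\int w^2\,\frac{\partial r_\lambda}{\partial|k|^2}\,dk=\frac1\kappa\int\frac{8\,w(k)^2}{\lambda(\lambda^2+4|k|^2)^2}\,dk>0.
\]
This completes the proof.\qed

\section{Proof of Theorem \ref{T:loc}}\label{S:loc}

Write $\dot W=\beta\xi$, so that $\mu=\beta^2/2\pi$. We may take $w=1$, and then $\lambda=\beta/\sqrt2$ and
\[
Q(k)=\frac1{\lambda(\lambda^2+4k^2)}\begin{pmatrix}\lambda^2+2k^2&\lambda\\\lambda&2\end{pmatrix}.
\]
In particular $Q(\psi,\psi)$ is comparable to $\|\psi\|^2$. Write $\psi_t=U_t\psi=(u_t,v_t)$, and let $\Theta_t\le C$ be the supremum appearing in the theorem.

The derivative of $\cS_sQ$ at $s=0$ is the bounded form $\lambda Q-\iota1$, and $\cN Q=\iota1$. We apply It\^o's formula, first with a frequency cutoff which is then removed, to $M_t=e^{-\lambda t}Q(\psi_t,\psi_t)$. This gives
\[
dM_t=2\beta e^{-\lambda t}\int u_t(x)\phi_t(x)\,\xi(dt,dx),\qquad\phi_t=(\lambda^2-4\Delta)^{-1}(u_t+2v_t/\lambda).
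\]
The kernel of $(\lambda^2-4\Delta)^{-1}$ is a multiple of $e^{-\lambda|x|/2}$, whose $H^1$ norms on unit intervals are summable. Hence $\|\phi_t\|_\infty^2\le C\Theta_t\|\psi_t\|^2$. It follows that $dM_t=M_t\,dN_t$ for a continuous martingale $N$ with $N_0=0$ and $d\langle N\rangle_t\le C\Theta_t\,dt$. Thus $M_t>0$ for all $t$, and
\[
\log M_t=\log M_0+N_t-\tfrac12\langle N\rangle_t.
\]
Since $\langle N\rangle_t\le Ct$, we have $N_t/t\to0$ almost surely. Splitting $\psi$ into finitely many pieces supported in unit cubes, \eqref{first} and the Borel--Cantelli lemma give $\limsup t^{-1}\log M_t\le-2\delta$. Therefore $\liminf t^{-1}\langle N\rangle_t\ge4\delta$, and so $\liminf t^{-1}\int_0^t\Theta_s\,ds\ge4\delta/C$.\qed

\end{document}
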